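\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\inn}[1]{\left\langle #1\right\rangle}
\newcommand{\rank}[1]{\mathsf{rank}[#1]}

\title{Harmonic Mixing of Markov Random Fields, One Site at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a finite abelian group. A probability measure on $\A^{\Z^D}$ is
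\textbf{harmonically mixing} if its Fourier coefficients tend to zero as the
rank of the character grows. Pivato and Yassawi proved that every fully
supported, semistationary Markov random field has this property, with an
exponential rate depending only on its local interactions.

We prove their theorem in full, with an explicit rate, by averaging over a
single site. The same step shows that, for stationary measures, the Markov
property is unnecessary: it suffices that the one-site conditional
probabilities be bounded below.
\end{abstract}

\section{Introduction}

Fix a finite abelian group $\A$ and a lattice $\M=\Z^D$. The configurations
$\ba=[a_\m]_{\m\in\M}$ form a compact abelian group $\A^\M$, on which $\M$ acts
by shifts. A continuous endomorphism $\gF$ of this group which commutes with
the shifts is called a \textbf{linear cellular automaton} (LCA). Given a
probability measure $\mu$ on $\A^\M$, one would like to know whether $\gF$
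\textbf{randomizes} $\mu$, that is, whether $\gF^N\mu$ tends weak* to the Haar
measure as $N\to\infty$ along a set of density one.

The first results of this kind, due to Miyamoto \cite{Miy} and Lind
\cite{Lind}, concerned Bernoulli measures and addition mod $2$.
One-dimensional measures with complete connections and summable decay were
treated in \cite{FMMN,HMM}. Pivato and Yassawi \cite{PY1} split the problem
into a condition on the automaton, \textbf{diffusion}, and a condition on the
measure, \textbf{harmonic mixing}. For the first condition, see
\cite{PY2,HST,SS}. We are concerned only with the second.

The main result of \cite{PY2}, its Theorem 15, is that fully supported Markov
random fields are exponentially harmonically mixing. It is proved there by
induction on $D$, using Markov operators on the space of layers and the
conditional law of one layer between two others. The simplest proof we know of
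comes from a later paper of the same authors \cite[Theorem 1.3]{PY3}. It is
written for $\A=\Z_{/p}$, where it also permits some forbidden patterns, and it
adapts to the setting of \cite{PY2}. It has four steps: a covering argument
extracts a large separated set from the support of the character; the
conditional law on this set is factored as a product; a lemma bounds the
Fourier coefficients of the factors; and the conditioning is integrated out. A
bound of the same exponential form for thermal states of commuting quantum
interactions appears in \cite[Proposition 1]{FK}.

\medskip

From \cite{PY3} we take the idea that the conditional law at one site should
contribute a constant factor less than $1$. What we change is the quantity
being estimated. We replace characters by all functions which sum to zero in
each of many coordinates. Unlike the characters, this class is preserved by
averaging over one site, and the theorem reduces to three observations about
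the single formula (\ref{psi}). No separated set has to be constructed, no
joint conditional law has to be identified, and the group structure plays no
part in the estimate. Two classical devices are involved: our test functions
are like the degenerate kernels in Hoeffding's theory of $U$-statistics
\cite{Hoe}, and subtracting a constant from a positive kernel goes back to
Doeblin \cite{Doe}.

We recall the definitions in \S\ref{S:prelim} and prove the theorem in
\S\ref{S:mrf}. Then, in \S\ref{S:finite.energy}, we apply the same formula to
stationary measures which need not be Markov.

\section{Preliminaries}\label{S:prelim}

All measures are Borel probability measures. We write
$\inn{\phi,\mu}=\int\phi\,d\mu$ and $\|\phi\|_\infty=\sup_\ba|\phi(\ba)|$. If
$\m\in\M$ and $c\in\A$, then $\ba^{\m:c}$ is the configuration obtained from
$\ba$ by writing $c$ at the site $\m$.

\subsection{Characters and Harmonic Mixing}

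Each \textbf{character} of $\A^\M$ has the form
$\bchi(\ba)=\prod_{\m\in\M}\chi_\m(a_\m)$, where the $\chi_\m$ are characters
of $\A$, only finitely many of them nontrivial. The number of nontrivial ones
is the \textbf{rank} of $\bchi$. A measure $\mu$ is \textbf{harmonically
mixing} if $\inn{\bchi,\mu}\to0$ as $\rank{\bchi}\to\infty$. It is
\textbf{exponentially harmonically mixing} with parameter $\lambda>0$, or
\textbf{$\lambda$-EHM}, if for every $R>0$,
\[
 \rank{\bchi}\geq R\quad\Longrightarrow\quad
 \left|\inn{\bchi,\mu}\right|<e^{-\lambda R}.
\]

An LCA $\gF$ is \textbf{diffusive} if, for each nontrivial $\bchi$, the rank of
$\bchi\circ\gF^N$ tends to infinity along a set of $N$ of density one. A
diffusive LCA randomizes every harmonically mixing measure
\cite[Theorem 12]{PY1}. This explains the interest of the definition, but is
not used in our proofs.

\subsection{Markov Random Fields}

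We follow the definitions of \cite{PY2}. Let $\U\subset\M$ be a finite set
containing $0$, and for $\W\subset\M$ put $\partial\W=(\W+\U)\setminus\W$. A
measure $\mu$ is a \textbf{Markov random field} (MRF) with interaction range
$\U$ if, for every $\W$, the coordinates in $\W$ and the coordinates outside
$\W+\U$ are conditionally independent given those in $\partial\W$.

Let $\gI$ be a finite set of measures on $\A^\U$, called \textbf{local
interactions}. The field is \textbf{$\gI$-semistationary} if its marginal on
each translate $\m+\U$ belongs to $\gI$. The local interactions have
\textbf{full support} if
\[
 \delta\ :=\ \min_{\nu\in\gI}\ \min_{\bb\in\A^\U}\ \nu[\bb]\ >\ 0.
\]

For such a field, let $q_\m(c\,|\,\ba)$ be the conditional probability of
seeing $c$ at $\m$, given that the configuration agrees with $\ba$ on
$\partial\{\m\}$. It is a ratio whose numerator is at least $\delta$ and whose
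denominator is at most $1$. Thus
\begin{equation}\label{kernel}
 q_\m(c\,|\,\ba)\geq\delta,\qquad
 \sum_{c\in\A}q_\m(c\,|\,\ba)=1,\qquad
 q_\m(c\,|\,\ba)\ \text{depends on $\ba$ only through $\partial\{\m\}$.}
\end{equation}
The Markov property for $\W=\{\m\}$ says that $q_\m(\,\cdot\,|\,\ba)$ is also
the conditional law at $\m$ given \emph{all} the other coordinates. In other
words, for every bounded measurable $\phi$,
\begin{equation}\label{average}
 \inn{\phi,\mu}\ =\
 \int\sum_{c\in\A}q_\m(c\,|\,\ba)\,\phi(\ba^{\m:c})\ d\mu[\ba].
\end{equation}
We will use nothing about $\mu$ beyond (\ref{kernel}) and (\ref{average}).

\section{Harmonic Mixing of Markov Random Fields}\label{S:mrf}

Call a measurable function $\phi:\A^\M\to\mathbb{C}$ \textbf{balanced} at the
site $\m$ if
\[
 \sum_{c\in\A}\phi(\ba^{\m:c})\ =\ 0\qquad\text{for every }\ba\in\A^\M.
\]
A nontrivial character of $\A$ sums to zero, so a character of $\A^\M$ of rank
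$r$ is balanced at $r$ sites. For any integer $R$, define
\[
 \beta(R)\ =\ \sup\left\{\,\left|\inn{\phi,\mu}\right|\ ;\
 \|\phi\|_\infty\leq1\text{ and $\phi$ is balanced at $R$ or more sites}\,\right\}
 \ \in\ [0,1].
\]

\begin{prop}\label{step}
Suppose $\mu$ satisfies \textup{(\ref{kernel})} and \textup{(\ref{average})} at
every site, and let $\theta=1-|\A|\,\delta$. Then
$\beta(R)\leq\theta\cdot\beta(R-|\U|)$ for all $R\geq1$.
\end{prop}

\begin{proof}
Let $\|\phi\|_\infty\leq1$, and let $\phi$ be balanced at $R$ or more sites.
Choose one of them, say $\m$, and put
\begin{equation}\label{psi}
 \psi(\ba)\ =\ \sum_{c\in\A}\bigl(q_\m(c\,|\,\ba)-\delta\bigr)\,\phi(\ba^{\m:c}).
\end{equation}
\begin{itemize}
\item[\bf(a)] $\inn{\psi,\mu}=\inn{\phi,\mu}$. The terms involving $\delta$
cancel because $\phi$ is balanced at $\m$, and what remains is
(\ref{average}).

\item[\bf(b)] $\|\psi\|_\infty\leq\theta$. The weights
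$q_\m(c\,|\,\ba)-\delta$ are nonnegative and add up to $\theta$.

\item[\bf(c)] If $\phi$ is balanced at a site $\n\notin\m+\U$, then so is
$\psi$. The weights do not depend on $a_\n$, and $\n\neq\m$, so
\[
 \sum_{d\in\A}\psi(\ba^{\n:d})\ =\
 \sum_{c\in\A}\bigl(q_\m(c\,|\,\ba)-\delta\bigr)
 \sum_{d\in\A}\phi\bigl((\ba^{\m:c})^{\n:d}\bigr)\ =\ 0.
\]
\end{itemize}
By {\bf(c)}, $\psi$ is balanced at $R-|\U|$ or more sites. Hence {\bf(a)} and
{\bf(b)} give $\left|\inn{\phi,\mu}\right|\leq\theta\cdot\beta(R-|\U|)$.
\end{proof}

Iterating this inequality yields the theorem of Pivato and Yassawi.

\begin{thm}\label{main}
Let $\A$ be a finite abelian group, let $\U\subset\Z^D$ be a finite set
containing $0$, and let $\gI$ be a finite set of fully supported local
interactions on $\A^\U$. Then every $\gI$-semistationary MRF on $\A^{\Z^D}$
with interaction range $\U$ is $\lambda$-EHM, where
\[
 \lambda\ =\ \frac{|\A|\,\delta}{|\U|}\ >\ 0
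\]
depends only on $\gI$.
\end{thm}

\begin{proof}
Let $\rank{\bchi}=r\geq R>0$, and let $k=\lceil r/|\U|\rceil\geq1$. Applying
Proposition \ref{step} $k$ times, and using $0\leq\theta<e^{-|\A|\delta}$, we
get
\[
 \left|\inn{\bchi,\mu}\right|\ \leq\ \beta(r)\ \leq\ \theta^k\ <\
 e^{-|\A|\delta k}\ \leq\ e^{-\lambda R}.\qedhere
\]
\end{proof}

The geometry of the lattice was never used. If $\M$ is any countable set, and
the sets $\m+\U$ are replaced by arbitrary neighbourhoods of at most $s$ sites
(counting $\m$), then (\ref{kernel}) and (\ref{average}) still give
$\beta(R)\leq\theta^{\lceil R/s\rceil}$. In this generality the bound is
attained.

\begin{example}\label{blocks}
Let $\A=\Z_{/2}$ and $0<\theta<1$. Partition $\M$ into blocks of $s$ sites.
Fill the blocks independently, giving the word $(b_1,\ldots,b_s)$ probability
$2^{-s}\bigl(1+\theta(-1)^{b_1+\cdots+b_s}\bigr)$. The one-site conditional
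probabilities depend only on the rest of the block and equal $(1\pm\theta)/2$,
so (\ref{kernel}) holds with $1-2\delta=\theta$. The parity character of a
union of $k$ blocks has rank $ks$ and Fourier coefficient exactly $\theta^k$.
\end{example}

\section{Harmonic Mixing without the Markov Property}\label{S:finite.energy}

The Markov property entered Proposition \ref{step} only in step {\bf(a)}, and
that step tolerates an error. For an arbitrary measure $\mu$, let
$p_\m(c\,|\,\ba)$ be the conditional probability of seeing $c$ at $\m$, given
all the other coordinates. We say that $\mu$ has \textbf{uniform finite energy}
if there is some $\delta>0$ such that $p_\m(c\,|\,\ba)\geq\delta$ almost
surely, for all $\m$ and $c$. We have not seen the following statement in the
literature.

\begin{thm}\label{finite.energy}
Every shift-invariant measure on $\A^{\Z^D}$ with uniform finite energy is
harmonically mixing.
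\end{thm}

\begin{proof}
Let $\U$ be a cube centred at $0$, and define $q_\m$ by conditioning on
$\partial\{\m\}$ as before, with the value $1/|\A|$ on any null cylinder. Since
$q_\m$ is a conditional expectation of $p_\m$, it satisfies (\ref{kernel}). The
quantity
\[
 \epsilon(\U)\ =\ \sum_{c\in\A}\int
 \bigl|q_\m(c\,|\,\ba)-p_\m(c\,|\,\ba)\bigr|\ d\mu[\ba]
\]
is independent of $\m$, by shift invariance. It tends to $0$ as
$\U\uparrow\Z^D$, by the Martingale Convergence Theorem.

Now repeat the proof of Proposition \ref{step}. Steps {\bf(b)} and {\bf(c)} are
unchanged. Equation (\ref{average}) holds with $p_\m$ in place of $q_\m$, so
{\bf(a)} becomes $\left|\inn{\psi,\mu}-\inn{\phi,\mu}\right|\leq\epsilon(\U)$.
Therefore
\[
 \beta(R)\ \leq\ \theta\cdot\beta(R-|\U|)+\epsilon(\U)
 \qquad\text{for all }R\geq1.
\]
The function $\beta$ is nonincreasing and does not depend on $\U$. Its limit
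$\beta_\infty$ thus satisfies $(1-\theta)\beta_\infty\leq\epsilon(\U)$ for
every cube $\U$, and so $\beta_\infty=0$.
\end{proof}

For example, let $\mu$ be a shift-invariant Gibbs measure on $\A^{\Z^D}$ for a
shift-invariant interaction $\Phi$ with
$\|\Phi\|:=\sum_{\W\ni0}\|\Phi_\W\|_\infty<\infty$. Then
$p_\m\geq e^{-2\|\Phi\|}/|\A|$, so every diffusive LCA randomizes $\mu$. Shift
invariance cannot be dropped from Theorem \ref{finite.energy}: if the blocks in
Example \ref{blocks} are given unbounded sizes, the measure still has uniform
finite energy, but characters of arbitrarily large rank have Fourier
coefficient $\theta$.

\section{Conclusion}

The exponential harmonic mixing of fully supported Markov random fields follows
from a one-site contraction on balanced functions. An approximate form of this
contraction covers all stationary measures with uniform finite energy.

Several questions are left open. The proof of Theorem \ref{finite.energy} gives
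$\beta(R)\leq\theta^{\lceil R/|\U|\rceil}+\epsilon(\U)/(1-\theta)$ for every
cube $\U$. Is the resulting rate the true one for Gibbs measures with slowly
decaying interactions? What should replace the balanced functions when $\mu$ is
supported on a proper subshift? Some further hypothesis is needed, as the even
shift example of \cite{PY3} shows. Finally, when $\A$ is a nonabelian finite
group, Proposition \ref{step} applies to products of matrix entries of
nontrivial irreducible unitary representations, since these are balanced. For
which automata on such groups does this imply randomization?

\end{document}
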